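\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
\Large Exact Optimal Errors and Quantum Limits\\
for General Higgs Couplings at $e^+e^-$ Colliders
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the smallest statistical errors on the general $HZV$ couplings, $V=Z,\gamma$, that the process $e^+e^-\to HZ$ allows at tree level. When the helicities of the electron and of the decay fermion are resolved, we obtain the full optimal-observable covariance matrix in closed form, for any energy and Higgs mass and with $HZee$ contact terms included. We compare it with a limit that holds for every spin state of the beams and every quantum measurement of the produced pair. For the four field-strength couplings, the resolved decay distribution at a given energy saturates this limit: no measurement can reduce the error on a real part without increasing that on the imaginary part. The combined error is within a factor $2/\sqrt3$ of the least possible one. We also find the best choice of energy and polarization, and a floor on these errors that no increase of the energy can remove.
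\end{abstract}

\section{Introduction}

At tree level, the Higgs boson of the standard model (SM) couples to $ZZ$ through a single Lorentz structure and does not couple to $Z\gamma$. Both properties can be tested in $e^+e^-\to HZ$. Hagiwara, Ishihara, Kamoshita and Kniehl \cite{HIKK} estimated the errors on the seven general $HZV$ couplings in this process. They integrated the optimal-observable covariance matrix numerically at two energies, under several assumptions on beam polarization, tau helicity measurement and bottom charge identification. Such errors are optimal for a given set-up, but they do not tell how much a different set-up could gain.

Our aim is to remove this dependence on the set-up. For the process
\[
e^+e^-\to HZ;\qquad Z\to f\bar f
\]
we obtain three results. The first is the exact covariance matrix for resolved helicities, eq.~(\ref{main}), which gives the optimum over all options of the kind considered in \cite{HIKK}. The second is that, for the field-strength couplings, this measurement lies on the boundary of what quantum mechanics permits, eq.~(\ref{sat}). The third is the optimum over all ways of sharing the luminosity among energies and polarizations, eqs.~(\ref{plang})--(\ref{floor}).

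Earlier work on the problem may be summarized as follows. The effective Lagrangian is that of \cite{HS}, and optimal observables were developed in \cite{OO}. The analysis of \cite{HIKK} has been extended to vector-boson fusion in \cite{DHM}. Transverse beam polarization has been studied in \cite{RS}, and dimension-six operators including contact terms in \cite{EFT}. Luminosity sharing has been optimized numerically in \cite{DGGW}, and detector simulations are given in \cite{sim}. Conditions under which decays reach the quantum Fisher information have been discussed for tau pairs in \cite{Ai}. The work closest to ours is \cite{Alt}, where the classical and quantum Fisher information on the $HZZ$ form factors are compared numerically for the FCC-ee. To our knowledge, neither the closed form nor the saturation found here has been given before.

Some of our tools are known. The quantum bound of Sect.~\ref{sec:q} is a form of the inequalities in \cite{QCR}. That rank-one measurements divide the quantum information between conjugate directions, in a way described by a complex symmetric matrix, is known from \cite{GM,rank1}. The new step is to evaluate this matrix exactly for the decay of a vector boson and for $HZ$ production. The optimization in Sect.~\ref{sec:plan} uses the idea of Elfving \cite{Elf}.

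Sections~\ref{sec:cs} and \ref{sec:amp} give the cross section and the amplitudes in vector form. The covariance matrix and the quantum limit are derived in Sect.~\ref{sec:oo} and applied to the couplings in Sect.~\ref{sec:con}. Section~\ref{sec:end} contains our conclusions.

\section{Cross section of $e^+e^-\to Hf\bar f$}
\label{sec:cs}

As in \cite{HIKK}, we work at tree level with massless fermions, a narrow $Z$ boson, full acceptance and no background. Information contained in the Higgs decay is not counted. We use the dimensionless variables
\begin{equation}
y=\frac{s}{m_Z^2},\quad z=1-\frac1y,\quad E=\frac{E_Z}{m_Z},\quad p=\sqrt{E^2-1},\quad \beta=\frac pE,\quad D=E^2+2,
\end{equation}
where $E_Z=(s+m_Z^2-m_H^2)/(2\sqrt s)$. The electron couplings are $g_R=\sin^2\theta_W$ and $g_L=g_R-1/2$.

Choose right-handed axes with $e_3$ along the $Z$ momentum and $e_2$ along ${\bf p}_Z\times{\bf p}_e$, and let $x=\cos\Theta$ be the cosine of the production angle. An electron of helicity $\sigma/2$, with $\sigma=\pm1=R,L$, annihilates into a virtual boson with polarization vector
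\begin{equation}
\epsilon_\sigma=\frac1{\sqrt2}\left(x\,e_1+i\sigma e_2-\sqrt{1-x^2}\,e_3\right).
\end{equation}
The spin state of the outgoing $Z$ boson in its rest frame is the complex vector $\psi=M_\sigma\epsilon_\sigma$. The $3\times3$ matrix $M_\sigma$ is given in the next section.

The amplitude for the decay into a fermion of direction $n=(\theta,\varphi)$ and helicity $\sigma'/2$ is proportional to $\zeta\cdot\psi$, where
\begin{equation}
\label{zeta}
\zeta=\frac{e_\theta-i\sigma'e_\varphi}{\sqrt2},\qquad \zeta\cdot\zeta=0,\qquad 3\av{\zeta_i\zeta_j^*}_n=\delta_{ij}.
\end{equation}
The dot product is bilinear, and $\av{\ }_n$ and $\av{\ }_x$ denote averages over the sphere and over $-1\le x\le1$. With respect to these averages, the density of events is
\begin{equation}
\label{dens}
\Sigma_\sigma=9\,\sigma_0\,\ell_\sigma\,g_\sigma^2\,\Phi\,|\zeta\cdot M_\sigma\epsilon_\sigma|^2,\qquad
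\sigma_0=\frac{g_Z^4}{12\pi m_Z^2},\qquad \Phi=\frac{p}{\sqrt y\,(y-1)^2},
\end{equation}
times the probability of the decay mode and of $\sigma'$. Here $\ell_\sigma$ is the luminosity of $e^-_\sigma e^+_{-\sigma}$ collisions. For total luminosity $L$ and longitudinal polarizations $P_\mp$ of the $e^\mp$ beams, $\ell_\sigma=L(1+\sigma P_-)(1-\sigma P_+)/4$.

We call an experiment \emph{resolved} if $\sigma$, $\sigma'$, $x$ and $n$ are known for every event. Reversing $\sigma'$ is equivalent to reversing $n$, so all resolved decay modes carry the same information per event. If $\sigma'$ is not known, it is replaced by its mean value ${\cal A}$ in
\begin{equation}
\label{partial}
|\zeta\cdot\psi|^2=\tfrac12\left[|\psi|^2-|n\cdot\psi|^2+\sigma'\,n\cdot(i\psi\times\psi^*)\right].
\end{equation}
One has ${\cal A}=0$ if $f$ and $\bar f$ are not distinguished. At the same $\ell_\sigma$, each option of \cite{HIKK} is obtained from the resolved experiment by discarding information, and so cannot give smaller errors.

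\section{Helicity amplitudes for $e^+e^-\to HZ$}
\label{sec:amp}

The couplings are defined by \cite{HIKK,HS}
\begin{align}
{\cal L}_{\rm eff}={}&(1+a_Z)\frac{g_Zm_Z}{2}HZ_\mu Z^\mu
+\frac{g_Z}{m_Z}\sum_{V=Z,\gamma}\Big[b_VHZ_{\mu\nu}V^{\mu\nu}\nonumber\\
&+c_V(\partial_\mu HZ_\nu-\partial_\nu HZ_\mu)V^{\mu\nu}+\tilde b_VHZ_{\mu\nu}\tilde V^{\mu\nu}\Big],
\end{align}
and all seven may be complex. We put $d_V=b_V-c_V$, and call $d_V$ and $\tilde b_V$ the field-strength couplings. In our variables, the form factors of \cite{HIKK}, which fix the normalization, are
\begin{align}
h_1^Z&=1+a_Z+2(y+1)c_Z+4\sqrt yE\,d_Z,& h_2^Z&=-4d_Z,& h_3^Z&=-4\tilde b_Z,\nonumber\\
h_1^\gamma&=2y\,c_\gamma+2\sqrt yE\,d_\gamma,& h_2^\gamma&=-2d_\gamma,& h_3^\gamma&=-2\tilde b_\gamma.
\end{align}
Let $\kappa=e/g_Z$ and $H_i=h_i^Z-\kappa zh_i^\gamma/g_\sigma$. Apart from a common factor contained in (\ref{dens}), the reduced amplitudes of \cite{HIKK} for $Z$ helicity $\lambda$ are
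\begin{equation}
\label{hel}
\hat M^0_\sigma=EH_1+\sqrt y\,p^2H_2,\qquad \hat M^{\lambda=\pm}_\sigma=H_1+i\lambda\sqrt y\,pH_3 .
\end{equation}
These are the eigenvalues of $M_\sigma$ on $e_3$ and on $e_1\pm ie_2$.

We introduce the real matrices
\begin{equation}
\Lambda={\rm diag}(1,1,E),\quad \Pi={\rm diag}(0,0,1),\quad \Pi_\perp=\Pi-\frac ED\Lambda,\quad Jv=e_3\times v .
\end{equation}
For matrices $M,M'$ that are diagonal in helicity, $3\av{(M\epsilon_\sigma)^*\cdot M'\epsilon_\sigma}_x=\tr M^\dagger M'$. In this scalar product $\Lambda$, $\Pi_\perp$ and $J$ are orthogonal, with squared norms $D$, $2/D$ and $2$. Equation (\ref{hel}) becomes
\begin{equation}
\label{M}
M_\sigma=\Lambda+\frac1{g_\sigma}\left[Y_\sigma\Lambda-2\sqrt y\,p^2X_\sigma\Pi_\perp+2\sqrt y\,p\,\tilde X_\sigma J\right],
\end{equation}
where, with $\mu=6\sqrt yE/D$,
\begin{align}
X_\sigma&=2g_\sigma d_Z-\kappa z\,d_\gamma,\qquad \tilde X_\sigma=2g_\sigma\tilde b_Z-\kappa z\,\tilde b_\gamma,\nonumber\\
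Y_\sigma&=g_\sigma[a_Z+2(y+1)c_Z]-2\kappa(y-1)c_\gamma+\mu X_\sigma .\label{XY}
\end{align}
The rate is governed by $Y_\sigma$, and the shapes of the distributions by $X_\sigma$ and $\tilde X_\sigma$.

The $HZee$ contact operators, which were left out in \cite{HIKK}, have the structure of $h_1$ without the propagator. They add to each $Y_\sigma$ a multiple of $y-1$. As is familiar from the equations of motion, this amounts to a shift of $a_Z$, $c_Z$ and $c_\gamma$ at fixed $d_V$. Our formulas in terms of $X_\sigma$, $\tilde X_\sigma$ and $Y_\sigma$ therefore include them.

\section{Optimal observables}
\label{sec:oo}

The inverse covariance matrix of the optimal observables is the Fisher information \cite{OO}. We write it as a real quadratic form in a small complex variation $\delta$ of the couplings,
\begin{equation}
I(\delta)=\sum_{\rm samples}\av{\frac{(\delta\Sigma)^2}{\Sigma}}_{x,n}.
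\end{equation}
If $\alpha$ is a linear combination of couplings, the error on its real part, with all other parameters free, is given by
\begin{equation}
\label{marg}
\frac1{\Delta^2(\Re\alpha)}=\min\{I(\delta):\Re\alpha(\delta)=1\},
\end{equation}
and similarly for the imaginary part.

\subsection{Fixed production angle}

For $\Sigma=|A|^2$ one has $(\delta\Sigma)^2/\Sigma=2|\delta A|^2+2\,\Re[(\delta A)^2A^*/A]$, which is bounded by $4|\delta A|^2$. The information in the density $3|\zeta\cdot\psi|^2$ on a variation $\psi\to\psi+v$ is therefore
\begin{equation}
\label{local}
2|v|^2+2\,\Re B(v,v),\qquad B_{ij}=3\av{\zeta_i\zeta_j\frac{(\zeta\cdot\psi)^*}{\zeta\cdot\psi}}_n .
\end{equation}
After removing a common phase from $\psi$ and $v$, any $\psi\neq0$ is a positive multiple of $u_1+iqu_2$. Here $u_1,u_2,u_3$ is a real right-handed orthonormal frame, and $q\in[-1,1]$ is the axis ratio of the polarization ellipse. With $v_i=u_i\cdot v$, we shall show that
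\begin{equation}
\label{B}
B(v,v)=\left(1-\frac{q^2}2\right)v_1^2-iq\,v_1v_2-\frac12v_2^2-\frac{1-q^2}2v_3^2 .
\end{equation}

It suffices to take $\sigma'=1$ and $|q|<1$, since $|q|=1$ follows by dominated convergence. By (\ref{zeta}), $B$ is traceless and satisfies $B\psi=\psi^*$. A rotation by $\pi$ about $u_3$ only changes the sign of $\psi$, so that $B_{13}=B_{23}=0$. Only one integral remains to be done. With polar axis $u_3$ and $t=\cos\theta$, we have
\[
\zeta_3^2=\frac{1-t^2}2,\qquad \zeta\cdot\psi\propto k_1\cos\varphi+ik_2\sin\varphi,\qquad k_1=t+q,\quad k_2=1+qt>0 .
\]
The imaginary part of $(\zeta\cdot\psi)^*/(\zeta\cdot\psi)$ is odd in $\varphi$. Its real part averages to
\[
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{k_1^2\cos^2\varphi-k_2^2\sin^2\varphi}{k_1^2\cos^2\varphi+k_2^2\sin^2\varphi}
=\frac{|k_1|-k_2}{|k_1|+k_2}
=-\left[\frac{(1-q)(1-t)}{(1+q)(1+t)}\right]^{\pm1},
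\]
where the upper sign holds for $t>-q$ and the lower one for $t<-q$. Hence
\begin{equation}
B_{33}=-\frac34\left[\frac{1-q}{1+q}\int_{-q}^1(1-t)^2dt+\frac{1+q}{1-q}\int_{-1}^{-q}(1+t)^2dt\right]=-\frac{1-q^2}2 .
\end{equation}
The other entries obey
\[
B_{11}+B_{22}=\frac{1-q^2}2,\qquad B_{11}+iqB_{12}=1,\qquad B_{12}+iqB_{22}=-iq .
\]
The solution is $B_{22}=-1/2$, $B_{12}=-iq/2$ and $B_{11}=1-q^2/2$, which proves (\ref{B}).

A variation orthogonal to $\psi$ has the form $v=ru_3+r'(qu_1-iu_2)/\sqrt{1+q^2}$. For it, (\ref{local}) equals $2|v|^2+(1-q^2)\,\Re(r'^2-r^2)$, while the quantum Fisher information is $4|v|^2$. The fraction retained by the decay thus ranges exactly over
\begin{equation}
\left[\frac{1+q^2}4,\ \frac{3-q^2}4\right]\subset\left[\frac14,\frac34\right].
\end{equation}
Nothing has been assumed here about the production mechanism. Equation (\ref{B}) applies equally to loop-corrected amplitudes and to finite anomalous couplings.

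\subsection{Integration over the production angle}

In the SM, $\psi=\Lambda\epsilon_\sigma=(Ru_1+i\sigma u_2)/\sqrt2$, so that $q=\sigma/R$, with
\begin{equation}
R^2=1+p^2(1-x^2),\qquad u_1=\frac{xe_1-E\sqrt{1-x^2}\,e_3}R,\qquad u_2=e_2 .
\end{equation}
In this frame, the two shape variations have the components
\begin{align}
\sqrt2\,\Pi\epsilon_\sigma&=\left(\frac{E(1-x^2)}R,\ 0,\ -\frac{x\sqrt{1-x^2}}R\right),\nonumber\\
\sqrt2\,J\epsilon_\sigma&=\left(-\frac{i\sigma x}R,\ x,\ -\frac{i\sigma E\sqrt{1-x^2}}R\right).
\end{align}
Inserting them into (\ref{B}) and using $E^2(1-x^2)=R^2-x^2$, we find
\begin{align}
2B(\Pi\epsilon_\sigma,\Pi\epsilon_\sigma)&=(1-x^2)\left[1-\frac{1+3x^2}{2R^2}+\frac{x^2}{R^4}\right],\label{BPP}\\
2B(J\epsilon_\sigma,J\epsilon_\sigma)&=\frac{1-x^2}2-\frac{1+5x^2}{2R^2}+\frac{x^2}{R^4}.\label{BJJ}
\end{align}
The mixed term $B(\Pi\epsilon_\sigma,J\epsilon_\sigma)$ is odd in $x$, as expected from $CP$ symmetry, and averages to zero.

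The derivative of $x(1-x^2)/R^2$ is $(1-x^2)/R^2-2x^2/R^4$. It follows that
\begin{equation}
\label{ibp}
\av{\frac{x^2}{R^4}}_x=\av{\frac{1-x^2}{2R^2}}_x .
\end{equation}
Both averages then reduce to the single function
\begin{equation}
\label{K}
K=3\av{\frac{x^2}{R^2}}_x=\frac{3(1-\beta^2)}{\beta^2}\left(\frac1{2\beta}\ln\frac{1+\beta}{1-\beta}-1\right).
\end{equation}
To see this, put $\bar B(M,M')=3\av{B(M\epsilon_\sigma,M'\epsilon_\sigma)}_x$. Equations (\ref{BJJ}) and (\ref{ibp}) give $\bar B(J,J)=(1-3K)/2$. In the last two terms of (\ref{BPP}) we write $1-x^2=(R^2-1)/p^2$, and (\ref{ibp}) gives
\[
\av{(R^2-1)\left[\frac{1+3x^2}{2R^2}-\frac{x^2}{R^4}\right]}_x=1-K,\qquad \bar B(\Pi,\Pi)=1-\frac{3(1-K)}{2p^2}.
\]
Finally, $B\psi=\psi^*$ implies $\bar B(\Lambda,M)=\tr\Lambda M$. Thus $\bar B$ is diagonal in the basis $\Lambda,\Pi_\perp,J$, with entries
\begin{equation}
D,\qquad \frac2D-\frac{3(1-K)}{2p^2},\qquad \frac{1-3K}2 .
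\end{equation}

By (\ref{dens}) and (\ref{local}), the sample with electron helicity $\sigma$ contributes
\[
2\sigma_0\ell_\sigma g_\sigma^2\Phi\left[\tr\delta M^\dagger\delta M+\Re\bar B(\delta M,\delta M)\right]
\]
to $I$. Substituting (\ref{M}), we arrive at the inverse covariance matrix of the resolved experiment,
\begin{align}
I=4\sigma_0\sum_\sigma\ell_\sigma\Big\{W_0(\Re Y_\sigma)^2
&+W_+\left[f_+(\Re X_\sigma)^2+(1-f_+)(\Im X_\sigma)^2\right]\nonumber\\
&+W_-\left[f_-(\Re\tilde X_\sigma)^2+(1-f_-)(\Im\tilde X_\sigma)^2\right]\Big\},\label{main}
\end{align}
where
\begin{gather}
W_0=\Phi D,\qquad W_-=\frac{8\sqrt y\,p^3}{(y-1)^2},\qquad W_+=\frac{p^2}DW_-,\\
f_+=1-\frac{3D(1-K)}{8p^2},\qquad f_-=\frac{5-3K}8 .
\end{gather}
For several energies, the expressions (\ref{main}) are added.

The ranges of $f_\pm$ follow from expanding (\ref{K}):
\begin{align}
f_-&=\frac14+\frac94\sum_{k\ge1}\frac{\beta^{2k}}{(2k+1)(2k+3)},\nonumber\\
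f_+&=\frac{11}{20}+\frac94\sum_{k\ge1}\frac{(7-2k)\,\beta^{2k}}{(2k+1)(2k+3)(2k+5)} .
\end{align}
Both tend to $5/8$ for $\beta\to1$, and $f_-$ is increasing. The positive coefficients of $f_+$, including the constant, sum to $15/22$. The negative ones therefore sum to $-5/88$, which is smaller in magnitude than the coefficient $3/28$ of $\beta^2$. Hence, at all energies,
\begin{equation}
\label{range}
\frac14\le f_-\le\frac58,\qquad \frac{11}{20}\le f_+\le\frac{15}{22}.
\end{equation}

\subsection{Quantum limit}
\label{sec:q}

We now let each colliding pair be in an arbitrary spin state, which may be transversely polarized or entangled. We also allow any measurement on the produced $HZ$ pairs, including joint measurements on many events. This covers, for example, tau spin correlations. The $\ell_\sigma$ are then $L$ times the diagonal elements of the spin density matrix.

Purify the beam state with a reference system; access to it can only increase the information. One event is then described by a vector $\Psi$, normalized so that $\|\Psi\|^2$ is the expected number of events. This vector is affine in the complex couplings. Its components with $\sigma=\pm1$ are orthogonal because they have opposite angular momenta along the beam. Independently of the off-diagonal elements of the density matrix, (\ref{M}) therefore gives
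\begin{equation}
\label{Q}
Q(\delta)\equiv4\|\delta\Psi\|^2=4\sigma_0\sum_\sigma\ell_\sigma\left(W_0|Y_\sigma|^2+W_+|X_\sigma|^2+W_-|\tilde X_\sigma|^2\right).
\end{equation}
For several runs, $\Psi$ is a direct sum and the $Q$'s add.

The state of a Poisson-distributed number $k$ of independent events results from measuring $k$ in the coherent state
\[
\Omega=e^{-\|\Psi\|^2/2}\bigoplus_{k\ge0}\frac{\Psi^{\otimes k}}{\sqrt{k!}} .
\]
Any experiment thus has outcome probabilities $P_m=\langle\Omega|O_m|\Omega\rangle$, with $O_m\ge0$ and $\sum_mO_m=1$. Up to a change of phase, the variation of $\Omega$ is
\[
\chi=\left[a^\dagger(\delta\Psi)-\langle\Psi|\delta\Psi\rangle\right]\Omega,\qquad \|\chi\|^2=\|\delta\Psi\|^2,
\]
where $a^\dagger$ is the creation operator. Since $\chi$ is complex linear in $\delta$, the variations of $P_m$ along $\delta$ and $i\delta$ are, up to sign, the real and imaginary parts of $2\langle\Omega|O_m|\chi\rangle$. By the Cauchy--Schwarz inequality, their squares sum to at most $4P_m\langle\chi|O_m|\chi\rangle$. Dividing by $P_m$ and summing over outcomes, we obtain
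\begin{equation}
\label{ineq}
I(\delta)+I(i\delta)\le Q(\delta).
\end{equation}

Let $\alpha$ be a combination of couplings with real coefficients, and define
\[
1/\Delta_Q^2(\alpha)=\min\{Q(\delta):\alpha(\delta)=1\}.
\]
We use the minimizing $\delta$ as a trial vector in (\ref{marg}) for $\Re\alpha$, and $i\delta$ for $\Im\alpha$. Then (\ref{ineq}) shows that every experiment obeys
\begin{equation}
\label{trade}
\frac1{\Delta^2(\Re\alpha)}+\frac1{\Delta^2(\Im\alpha)}\le\frac1{\Delta_Q^2(\alpha)} .
\end{equation}
In particular, neither error is below $\Delta_Q$.

For real couplings the value $\Delta_Q$ can be reached in principle. For each $\sigma$, the state is then real in the basis formed by $\Lambda\epsilon_\sigma$, $\Pi_\perp\epsilon_\sigma$ and $J\epsilon_\sigma$. Count events in a real orthonormal basis of this space in which all components $\Psi_m$ are non-zero. The Poisson means are $\Psi_m^2$, so that $I=4\sum_m(\delta\Psi_m)^2=Q$. We do not claim that a detector can perform this measurement.

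\subsection{Unresolved helicities at high energy}

For unresolved helicities, the integrals can be done in the limit $s\to\infty$. Consider a sample of $N$ events with analyzing power ${\cal A}$, of which a fraction $\pi_\sigma$ has electron helicity $\sigma$. We set $Y_\sigma=0$, hold $\xi_\sigma=2\sqrt yX_\sigma/g_\sigma$ fixed, and define
\[
\xi_+=\sum_\sigma\pi_\sigma\xi_\sigma,\qquad \xi_-=\sum_\sigma\sigma\pi_\sigma\xi_\sigma ,
\]
and likewise $\tilde\xi_\pm$ in terms of $\tilde X_\sigma$.

For both helicities, $\Lambda\epsilon_\sigma/\sqrt D$ tends to the same real vector along $e_3$. By (\ref{M}), its variation averaged over $\sigma$ tends to
\[
v=\frac1{\sqrt2}\left[(x\xi_+-i\tilde\xi_-)e_1+(x\tilde\xi_++i\xi_-)e_2\right].
\]
The integrand of $I$ remains bounded by the Cauchy--Schwarz inequality, so the limit may be taken under the integral. From (\ref{partial}),
\[
I\to18N\av{\frac{\left[n_3\,n\cdot\Re v-{\cal A}\,n\cdot(e_3\times\Im v)\right]^2}{1-n_3^2}}_{x,n}
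=3N\av{|\Re v|^2+3{\cal A}^2|\Im v|^2}_x ,
\]
that is,
\begin{equation}
\label{high}
I\to\frac N2\left[(\Re\xi_+)^2+9{\cal A}^2(\Re\xi_-)^2+3{\cal A}^2(\Im\xi_+)^2+3(\Im\xi_-)^2+(\xi\to\tilde\xi)\right].
\end{equation}
For an $HZZ$ coupling alone, $\xi_-=\bar P\xi_+$ with $\bar P=\pi_R-\pi_L$, and $Q=8N|\xi_+|^2$. The fractions of $Q$ obtained for the real and imaginary parts are
\begin{equation}
\label{frac}
\frac{1+9{\cal A}^2\bar P^2}{16}\qquad\mbox{and}\qquad\frac{3({\cal A}^2+\bar P^2)}{16}.
\end{equation}
At ${\cal A}^2=\bar P^2=1$ they equal $5/8$ and $3/8$. This confirms the limit of (\ref{main}) without using (\ref{B}).

\section{Constraints on general $HZV$ couplings}
\label{sec:con}

Since (\ref{main}) is diagonal, the errors on $Y_\sigma$, $X_\sigma$ and $\tilde X_\sigma$ are independent. For any pair $U_R,U_L$, define
\[
[U]_Z=U_R-U_L,\qquad [U]_\gamma=\frac2\kappa(g_LU_R-g_RU_L).
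\]
Then (\ref{XY}) is inverted by
\begin{gather}
d_Z=[X]_Z,\qquad d_\gamma=\frac{[X]_\gamma}z,\qquad \tilde b_Z=[\tilde X]_Z,\qquad \tilde b_\gamma=\frac{[\tilde X]_\gamma}z,\nonumber\\
c_Z+\frac{a_Z}{2(y+1)}=\frac{[Y]_Z-\mu d_Z}{y+1},\qquad c_\gamma=\frac{[Y]_\gamma}{2(y-1)}-\frac{\mu d_\gamma}{2y}.\label{inv}
\end{gather}
Let $\alpha_V$ be the real or imaginary part of $d_V$ or $\tilde b_V$, and let $\omega$ be its weight in (\ref{main}). For example, $\omega=W_-f_-$ for $\Re\tilde b_V$. At one energy, with all other couplings free,
\begin{equation}
\label{err}
\Delta^2(\alpha_Z)=\frac1{4\sigma_0\omega}\left(\frac1{\ell_R}+\frac1{\ell_L}\right),\qquad
\Delta^2(\alpha_\gamma)=\frac1{\sigma_0\kappa^2z^2\omega}\left(\frac{g_L^2}{\ell_R}+\frac{g_R^2}{\ell_L}\right).
\end{equation}
The quantum limits $\Delta_Q$ follow by putting $\omega=W_\pm$.

For comparison we adopt the benchmark of \cite{HIKK}: $m_H=120$~GeV, $m_Z=91.187$~GeV, $\sin^2\theta_W=0.2312$, $g_Z=0.7407$ and $\ell_R=\ell_L=2.5$~fb$^{-1}$, corresponding to $L=10$~fb$^{-1}$. Then $\kappa=0.4215$, $\sigma_0=374$~pb, and our formulas give
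\begin{center}
\begin{tabular}{c|cccccc}
$\sqrt s$ & $W_0$ & $W_+$ & $W_-$ & $f_+$ & $f_-$ & $\mu$\\ \hline
250 GeV & .0221 & .0301 & .200 & .590 & .312 & 5.76\\
500 GeV & .00490 & .533 & .793 & .651 & .485 & 9.61
\end{tabular}
\end{center}
For $m_H=125$~GeV, the fractions at 250~GeV become $f_+=.586$ and $f_-=.306$.

\subsection{Real part}

Table~\ref{tab:re} lists the errors obtained from (\ref{inv}) and $b_V=c_V+d_V$. If only $a_Z$ is varied, (\ref{main}) gives the errors $.010$ at 250~GeV and $.021$ at 500~GeV. These agree with \cite{HIKK}, as they should for a pure rate measurement.

\begin{table}[ht]
\centering
\caption{Errors on the real parts at fixed $a_Z$, in units of $10^{-3}$. The columns labelled \cite{HIKK} refer to the best option considered there.}
\label{tab:re}
\begin{tabular}{c|ccc|ccc}
\hline
 & \multicolumn{3}{c|}{250 GeV} & \multicolumn{3}{c}{500 GeV}\\
 & \cite{HIKK} & resolved & $\Delta_Q$ & \cite{HIKK} & resolved & $\Delta_Q$\\ \hline
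$\Re b_Z$ & 2.9 & 1.9 & 1.5 & 1.5 & .92 & .77\\
$\Re c_Z$ & 6.1 & 3.8 & 2.9 & .7 & .51 & .46\\
$\Re b_\gamma$ & 8.4 & 4.7 & 3.6 & 2.4 & 1.3 & 1.1\\
$\Re c_\gamma$ & 5.2 & 2.9 & 2.3 & .5 & .32 & .29\\
$\Re\tilde b_Z$ & 9.1 & 2.9 & 1.6 & 4.2 & 1.2 & .82\\
$\Re\tilde b_\gamma$ & 13 & 4.0 & 2.2 & 5.2 & 1.5 & 1.0\\ \hline
\end{tabular}
\end{table}

Complete helicity resolution lowers the errors on the $CP$-even couplings by factors of about 1.4 to 1.8. Beyond that, no measurement can gain more than a further factor of about 1.3. The $CP$-odd couplings improve by more than a factor of 3. Equation (\ref{frac}) shows the origin of such large gains: at high energy, a resolved event carries ten times the information of an event with ${\cal A}=0$.

Two energies separate $a_Z$ from $c_Z$. From (\ref{inv}),
\begin{equation}
a_Z=\frac2{y_2-y_1}\Big\{(y_2+1)\big([Y_1]_Z-\mu_1d_Z\big)-(y_1+1)\big([Y_2]_Z-\mu_2d_Z\big)\Big\}.
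\end{equation}
Taking for $d_Z$ the weighted mean of the two runs, this estimator has $\Delta(\Re a_Z)=.019$ with all seven couplings free. The corresponding error in \cite{HIKK} is $.024$.

\subsection{Imaginary part}

Equation (\ref{main}) does not contain $\Im Y_\sigma$. Only the imaginary parts of $d_V$ and $\tilde b_V$ are thus measured, as observed in \cite{HIKK}. Their errors are given in Table~\ref{tab:im}.

\begin{table}[ht]
\centering
\caption{Errors on the imaginary parts, in units of $10^{-3}$.}
\label{tab:im}
\begin{tabular}{c|ccc|ccc}
\hline
 & \multicolumn{3}{c|}{250 GeV} & \multicolumn{3}{c}{500 GeV}\\
 & \cite{HIKK} & resolved & $\Delta_Q$ & \cite{HIKK} & resolved & $\Delta_Q$\\ \hline
$\Im d_Z$ & 14 & 6.6 & 4.2 & 3.3 & 1.7 & 1.0\\
$\Im d_\gamma$ & 18 & 9.0 & 5.8 & 3.7 & 2.1 & 1.2\\
$\Im\tilde b_Z$ & 2.6 & 2.0 & 1.6 & 1.5 & 1.1 & .82\\
$\Im\tilde b_\gamma$ & 3.2 & 2.7 & 2.2 & 1.7 & 1.4 & 1.0\\ \hline
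\end{tabular}
\end{table}

The remaining gaps to $\Delta_Q$ cannot be closed for the real and imaginary parts together. At one energy, $c_Z$ and $c_\gamma$ can always be chosen so that $Y_R=Y_L=0$. Let $\alpha$ be any real combination of $d_Z$ and $d_\gamma$, or of $\tilde b_Z$ and $\tilde b_\gamma$. Comparing (\ref{main}) with (\ref{Q}), we find for the resolved experiment
\begin{equation}
\label{sat}
\frac1{\Delta^2(\Re\alpha)}=\frac{f_\pm}{\Delta_Q^2(\alpha)},\qquad
\frac1{\Delta^2(\Im\alpha)}=\frac{1-f_\pm}{\Delta_Q^2(\alpha)},
\end{equation}
with the upper sign for $d_V$ and the lower one for $\tilde b_V$. This is equality in (\ref{trade}). At the same energy and the same $\ell_\sigma$, no beam state and no measurement can reduce one of the two errors without increasing the other.

Consider also the combined error $[\Delta^2(\Re\alpha)+\Delta^2(\Im\alpha)]^{1/2}$. By (\ref{trade}), it is at least $2\Delta_Q$ in any experiment. By (\ref{sat}) and (\ref{range}), the resolved experiment exceeds this value by the factor
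\begin{equation}
\frac1{2\sqrt{f_\pm(1-f_\pm)}}\le\frac2{\sqrt3}.
\end{equation}
At 250~GeV, the excess is $1.7\%$ for $d_V$ and $8\%$ for $\tilde b_V$. For $\tilde b_V$ it vanishes at $K=1/3$, which corresponds to $\sqrt s\approx550$~GeV.

\subsection{Choice of energy and polarization}
\label{sec:plan}

We finally share a fixed total $\ell=\sum_{\rm runs}(\ell_R+\ell_L)$ in an arbitrary way among helicities and among energies $s\le s_m$. For $\tilde b_V$ no further assumption is needed. For $d_V$, we leave $Y_\sigma$ free at each energy, so that the result does not rely on the energy dependence of the rate. The relevant information is then
\begin{equation}
\label{Iplan}
4\sigma_0\sum_{{\rm runs},\,\sigma}\ell_\sigma\,\omega(s)\,(2g_\sigma\alpha_Z-\kappa z\alpha_\gamma)^2 ,
\end{equation}
where $\omega$ refers either to the resolved experiment or to the quantum limit.

For the photon coupling, take the trial vector $\alpha_\gamma=1$, $\alpha_Z=0$ in (\ref{marg}). Every run plan then has
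\begin{equation}
\label{plang}
\Delta^2(\alpha_\gamma)\ge\frac1{4\sigma_0\ell\kappa^2\max_{s\le s_m}(z^2\omega)} .
\end{equation}
By (\ref{err}) and $g_R+|g_L|=1/2$, equality is reached by running only at the maximizing energy, with $\ell_R:\ell_L=|g_L|:g_R$.

For the $Z$ coupling, take $\alpha_Z=1$ and $\kappa\alpha_\gamma=(g_R+g_L)/z_m$, where $z_m=z(s_m)$. Since $|g_R+g_L|\le1/2$,
\[
|2g_\sigma\alpha_Z-\kappa z\alpha_\gamma|\le\frac12+|g_R+g_L|\left(1-\frac z{z_m}\right)\le\frac12\left(2-\frac z{z_m}\right)\le\frac{z_m}{2z}.
\]
If $\omega/z^2$ increases with $s$, then (\ref{Iplan}) is at most $\sigma_0\ell\,\omega(s_m)$, and
\begin{equation}
\label{planz}
\Delta^2(\alpha_Z)\ge\frac1{\sigma_0\ell\,\omega(s_m)} .
\end{equation}
Equality holds when all the luminosity is taken at $s_m$ with $\ell_R=\ell_L$.

To check the monotonicity, put $h=m_H^2/m_Z^2$ and $y_\pm=(1\pm\sqrt h)^2$. Then
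\[
\frac{W_-}{z^2}=\frac{y\,[(y-y_+)(y-y_-)]^{3/2}}{(y-1)^4}.
\]
By the convexity of $1/t$ and $y_++y_-=2(1+h)$, its logarithmic derivative is at least
\[
\frac3{y-1-h}+\frac1y-\frac4{y-1}=\frac1{y-1}\left(\frac{3h}{y-1-h}-\frac1y\right),
\]
which is positive because $3h>1$. The factors $p^2/D$ and $f_-$ are also increasing. Hence (\ref{planz}) holds for the quantum limits on $d_Z$ and $\tilde b_Z$, and for $\Re\tilde b_Z$ in the resolved experiment.

Since $W_-/z^2$ increases to 1, we have $W_+<W_-<1$. For any energies, beam states and measurements, it follows that
\begin{equation}
\label{floor}
\Delta(\alpha_Z)>\frac1{\sqrt{\sigma_0\ell}}\approx\frac{5.2\times10^{-5}}{\sqrt{\ell/{\rm ab}^{-1}}},\qquad
\Delta(\alpha_\gamma)>\frac1{2\kappa\sqrt{\sigma_0\ell}}\approx\frac{6.1\times10^{-5}}{\sqrt{\ell/{\rm ab}^{-1}}} .
\end{equation}
The quantum limits approach these values as $s\to\infty$. At 500~GeV, the limit on $\tilde b_Z$ is already within 13\% of its floor.

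\section{Conclusion}
\label{sec:end}

We have solved the optimal-observable problem for the general $HZV$ couplings in closed form for resolved helicities. The solution rests on the exact Fisher information of the decay of a vector boson in an arbitrary pure state. For the benchmark of \cite{HIKK}, it gives errors smaller than the best ones found there by factors of 1.2 to 3.6, which is the most that improved helicity and charge identification can achieve.

For the four complex field-strength couplings, the resolved decay distribution saturates the quantum trade-off between real and imaginary parts. Transverse polarization, spin correlations or collective measurements may shift precision from one part to the other, but they cannot improve both. Higher energy does not help indefinitely either, since the errors at fixed luminosity remain above the floors (\ref{floor}).

The resolved experiment is an idealization, in which even the neutrino modes are counted as fully analyzed. Our tables are therefore limits rather than detector projections. For partial analyzing power we have a closed form only at high energy. At finite energy, (\ref{main}) then gives lower bounds on the errors, and their exact values still require numerical integration. Radiative corrections to the production amplitude can be included through (\ref{B}), at the cost of one integration over the production angle.

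\begin{thebibliography}{99}
\bibitem{HIKK} K.~Hagiwara, S.~Ishihara, J.~Kamoshita and B.A.~Kniehl, Eur.\ Phys.\ J.\ C14 (2000) 457, hep-ph/0002043.
\bibitem{HS} K.~Hagiwara and M.L.~Stong, Z.\ Phys.\ C62 (1994) 99.
\bibitem{OO} D.~Atwood and A.~Soni, Phys.\ Rev.\ D45 (1992) 2405; M.~Davier, L.~Duflot, F.~Le~Diberder and A.~Roug\'e, Phys.\ Lett.\ B306 (1993) 411; M.~Diehl and O.~Nachtmann, Z.\ Phys.\ C62 (1994) 397; J.F.~Gunion, B.~Grzadkowski and X.-G.~He, Phys.\ Rev.\ Lett.\ 77 (1996) 5172.
\bibitem{DHM} S.~Dutta, K.~Hagiwara and Y.~Matsumoto, arXiv:0808.0477.
\bibitem{RS} S.D.~Rindani and P.~Sharma, arXiv:1001.4931.
\bibitem{EFT} M.~Beneke, D.~Boito and Y.-M.~Wang, arXiv:1406.1361; N.~Craig, J.~Gu, Z.~Liu and K.~Wang, arXiv:1512.06877.
\bibitem{DGGW} G.~Durieux, C.~Grojean, J.~Gu and K.~Wang, arXiv:1704.02333.
\bibitem{sim} T.~Ogawa et al., arXiv:1712.09772; S.~Bhattacharya, A.~Subba and A.~Sarkar, arXiv:2508.08893.
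\bibitem{Ai} T.~Ai, Q.~Bi, Y.~He, J.~Liu and X.-P.~Wang, arXiv:2506.10673.
\bibitem{Alt} C.~Altomonte, M.~Fabbrichesi, N.~Koivunen, L.~Marzola and D.~Rizzo, arXiv:2611.18136.
\bibitem{QCR} H.P.~Yuen and M.~Lax, IEEE Trans.\ Inf.\ Theory 19 (1973) 740; S.L.~Braunstein and C.M.~Caves, Phys.\ Rev.\ Lett.\ 72 (1994) 3439.
\bibitem{GM} R.D.~Gill and S.~Massar, Phys.\ Rev.\ A61 (2000) 042312; N.~Li, C.~Ferrie, J.A.~Gross, A.~Kalev and C.M.~Caves, arXiv:1507.06904.
\bibitem{rank1} Z.~Yang, B.~Xiao and H.~Zhu, arXiv:2611.17288; W.~Li and J.~Liu, arXiv:2611.00599.
\bibitem{Elf} G.~Elfving, Ann.\ Math.\ Statist.\ 23 (1952) 255.
\end{thebibliography}

\end{document}
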